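\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathcal D}
\newcommand{\Pat}{\mathcal P}
\newcommand{\Adm}{\mathcal S}
\newcommand{\bt}{\mathbf t}
\newcommand{\Rot}{\mathsf R}
\newcommand{\Sh}{\mathsf S}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Universality in the finite-data inverse nodal problem]{Feasibility and universality in the finite-data inverse nodal problem for Schr\"odinger operators}
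\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study which finite sets of radii can be the nodes of prescribed eigenfunctions of one operator
$$H_q=-\Delta+q(|x|),\qquad u|_{\partial B_R}=0,$$
in a fixed angular-momentum sector. This includes the Dirichlet problem on an interval.

We prove that the nodal map is a submersion at every potential, and that feasibility depends only on the order of the prescribed radii. For three eigenfunctions with disjoint nodal sets, Sturm's interlacing condition is sufficient. For seven it is not, so \emph{the converse of Sturm's theorem is false}.

The main result is a \emph{universality theorem}. Every compact subset of an open unit cube is, to any accuracy, the set of eigenvalue gap ratios allowed by some finite nodal data. Consequently every finite simplicial complex is a homotopy retract of a nodal constraint set, and the nearest-potential problem can have arbitrarily many local minimizers for all reference potentials at once. Feasibility cannot be tested on subsets of bounded size, and deciding it is $\exists\R$-hard, in particular NP-hard.
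\end{abstract}

\maketitle

\section{Introduction}

The zeros of a radial wave function are the radii of shells on which a particle in a central field is never found, and their positions carry information about the field. An observation yields finitely many of them, in general from several excited states. Before asking which potential explains such data best, one has to know whether any potential explains them. This existence question is the subject of the present paper.

We consider $H_q=-\Delta+q(|x|)$ on the ball $B_R\subset\R^d$, with the Dirichlet condition. If $E$ is the radial profile of an eigenfunction of angular momentum $\ell$, then $v=r^{(d-1)/2}E$ satisfies
\begin{equation}\label{eq:radial}
 -v''+Qv=\lambda v,\qquad Q=q+\frac{\nu^2-\frac14}{r^2},\qquad \nu=\ell+\frac{d-2}{2},
\end{equation}
with the Friedrichs condition at $0$ and $v(R)=0$. The case $\nu=\frac12$ is the classical Dirichlet problem. The eigenfunction $v_m$ of the $m$th eigenvalue $\lambda_m(q)$ has a nodal set $Z_m$ consisting of $m-1$ points $T_{1,m}(q)<\dots<T_{m-1,m}(q)$. By Sturm's comparison theorem \cite{Sturm}, these sets interlace:
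\begin{equation}\label{eq:sturm}
 \text{if $m<m'$, then every component of $(0,R)\setminus Z_m$ meets $Z_{m'}$.}
\end{equation}

Three lines of earlier work bear on the question. First, for eigenvalue data the existence problem has a simple answer. Finitely many Dirichlet eigenvalues can be prescribed freely in increasing order, and isospectral sets are connected manifolds \cite{PT}.

Second, inverse nodal theory has concentrated on uniqueness and reconstruction from infinitely many nodes. It began with McLaughlin \cite{McL} and Hald and McLaughlin \cite{HM}, and was continued in \cite{Yang,GW} among many other papers. There the data are assumed to come from a potential.

Third, finite data have recently been treated by optimization. Guo and Zhang \cite{GZ} studied the dependence of a node on the potential, and sharp bounds for a single node are given in \cite{CGMZ}. He, Wu, Xia, and Zhang \cite{HWXZ} proposed to select the potential nearest to a reference one among those with prescribed nodes. Cheng, He, Wang, and Xia \cite{CHWX} developed this for radial eigenfunctions, and Deng, Liu, and Xia \cite{DLX} for every sector. The last two papers prove that nodes of \emph{one} eigenfunction can be prescribed freely. For nodes of different eigenfunctions, the results of \cite{DLX} are local and assume transversality. Global feasibility and generic transversality are open problems (iii) and (iv) in \cite[Section~6]{DLX}.

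Two difficulties appear when several modes are involved. The gluing construction that works for one mode is no longer available, since one potential must serve several unknown eigenvalues on every subinterval. Moreover, the potential is subject to no bound, so an obstruction to feasibility must rest on estimates that are uniform over all potentials.

We now formulate the problem. A \emph{datum} $\D$ is a finite set of triples $(i,m,\tau)$ with $1\le i<m$ and $0<\tau<R$, in which each \emph{label} $(i,m)$ occurs at most once. With $L^p_d=L^p((0,R),r^{d-1}\dd r)$, put
\[
 \Adm(\D)=\{q\in L^p_d:\ T_{i,m}(q)=\tau\text{ for all }(i,m,\tau)\in\D\}.
\]
We call $\D$ \emph{feasible} if $\Adm(\D)\neq\varnothing$. The optimization problem of \cite{HWXZ,CHWX,DLX} is
\begin{equation}\label{eq:opt}
 \min\{\|q-q_0\|_{L^p_d}:\ q\in\Adm(\D)\}.
\end{equation}
A \emph{pattern} is an ordered list of distinct labels. A datum has this pattern if it has these labels and its radii increase strictly along the list.

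The contributions of the paper are of three kinds.

The first is a structure theory. Within a sector, any finite collection of nodes and eigenvalues is transversal at every potential. Across sectors, nodes are transversal whenever their radii are distinct (Theorem~\ref{thm:transversal}). Feasibility depends only on the order of the radii, and not on their values or on $R,d,\ell,p$ (Theorem~\ref{thm:order}).

The second concerns the converse of Sturm's theorem. Three disjoint sets satisfying \eqref{eq:sturm} are always nodal sets (Theorem~\ref{thm:three}), whereas seven need not be (Theorem~\ref{thm:seven}). The reason is that the order of the nodes constrains the ratios
\begin{equation}\label{eq:ratio}
 \frac{\lambda_{m'}(q)-\lambda_m(q)}{\lambda_{m''}(q)-\lambda_m(q)},
\end{equation}
and constraints coming from different parts of the ball can contradict each other.

The third and main contribution is that these constraints are arbitrary. Given a compact set $K\subset(0,1)^s$ and $\epsilon>0$, there is a pattern for which the possible values of $s$ ratios \eqref{eq:ratio} form a set within Hausdorff distance $\epsilon$ of $K$ (Theorem~\ref{thm:universal}). Thus nodal constraint sets can be topologically as complicated as any finite complex (Corollary~\ref{cor:topology}). No condition on boundedly many nodes at a time characterizes feasibility (Theorem~\ref{thm:local}). Deciding feasibility is at least as hard as deciding whether a system of real polynomial equations has a solution (Theorem~\ref{thm:hard}).

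The model for the last group of results is the universality theorem of Mn\"ev for configurations of lines \cite{Mnev}, and its computational form \cite{Shor}. We also borrow several tools. The differentiation of squared eigenfunctions in Lemma~\ref{lem:independent} was used for eigenvalue data by Ilyasov and Valeev \cite{IV}. Following the zeros of Wronskians is the idea of renormalized oscillation theory \cite{GST}. Degenerate coefficients and continued fractions are used as in Atkinson \cite{Atkinson}, and Lemma~\ref{lem:steer} rests on a version of boundary interpolation by Blaschke products \cite{CP}. For eigenvalue data, examples with several nearest potentials are given by Valeev \cite{Valeev}.

Throughout, $d\ge2$, $1<p<\infty$, $p>d/2$, and potentials are real. The sector $\ell$ is arbitrary, and is fixed except in Theorem~\ref{thm:transversal}(ii). The letter $K$ denotes a nonempty compact metric space of parameters $x$.

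Section~\ref{sec:transversal} proves transversality. Section~\ref{sec:order} reduces feasibility to the order of the nodes and treats three modes. Section~\ref{sec:gaps} shows how a pattern controls gap ratios, and Section~\ref{sec:universal} derives universality and hardness. The last section lists what remains open.

\section{Transversality of nodal observations}\label{sec:transversal}

\subsection{Phases and derivatives of nodes}
We use the following facts from \cite[Section~2]{DLX}. The eigenvalues are simple, $v_m$ has exactly $m-1$ zeros in $(0,R)$, and $v_m(r)\sim c\,r^{\nu+1/2}$ at $0$ with $c\ne0$. The maps $\lambda_m$ and $T_{i,m}$ are $C^1$ and weakly sequentially continuous on $L^p_d$. If $\int_0^Rv_m^2\dd r=1$ and $T=T_{i,m}(q)$, then
\begin{equation}\label{eq:gradients}
 D\lambda_m[h]=\int_0^Rhv_m^2\dd r,\qquad
 DT_{i,m}[h]=\frac1{v_m'(T)^2}\int_0^R\Big(\mathbf 1_{(0,T)}-\int_0^Tv_m^2\Big)hv_m^2\dd r .
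\end{equation}

Equation \eqref{eq:radial} is the case $(A,B,C)=(1,-Q,1)$ of the system
\begin{equation}\label{eq:system}
 v'=Az,\qquad z'=-(B+\lambda C)v .
\end{equation}
Writing $(v,z)=\varrho(\sin\theta,\cos\theta)$, we obtain for the \emph{phase} $\theta$ the equation
\begin{equation}\label{eq:phase}
 \theta'=A\cos^2\theta+(B+\lambda C)\sin^2\theta .
\end{equation}
If $A,C>0$, a phase crosses each multiple of $\pi$ at most once, and does so upward. For phases $\theta,\tilde\theta$ with parameters $\lambda<\tilde\lambda$ and for $e\in\Z$, the comparison theorem gives
\begin{equation}\label{eq:persist}
 \theta(r_0)+e\pi\le\tilde\theta(r_0)\quad\Longrightarrow\quad\theta(r)+e\pi<\tilde\theta(r)\ \text{ for }r>r_0 .
\end{equation}
The phase of $v_m$ is normalized to equal $i\pi$ at $T_{i,m}$ and $m\pi$ at $R$.

A \emph{regular model} is a system \eqref{eq:system} on a compact interval, with smooth coefficients, $A,C>0$, and $v=0$ at both ends. Its eigenvalues and nodes are labelled in the same way.

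\subsection{Linear independence of the gradients}

\begin{lemma}\label{lem:independent}
Let $A,C$ be positive and $C^1$ on $(a,R]$, and let $B\in L^1_{\rm loc}(a,R]$. Let $(v_j,z_j)$ be finitely many nontrivial solutions of \eqref{eq:system} with distinct parameters $\mu_j$ and $v_j(R)=0$. Let $h_j$ be step functions that jump only at zeros of $v_j$. If $\sum_jh_jv_j^2=0$, then every $h_j$ vanishes.
\end{lemma}

\begin{proof}
For $k\ge0$ put
\[
 F_k=\sum_j\mu_j^kh_jv_j^2,\qquad G_k=\sum_j\mu_j^kh_jv_jz_j,\qquad H_k=\sum_j\mu_j^kh_jz_j^2 .
\]
Each $F_k$ is continuous and vanishes at $R$. Between the jumps,
\[
 F_k'=2AG_k,\qquad G_k'=AH_k-BF_k-CF_{k+1},\qquad H_k'=-2BG_k-2CG_{k+1}.
\]
Suppose $F_k=0$, and put $\omega=C/A$. Then $G_k=0$, $H_k=\omega F_{k+1}$, and $H_k'=-\omega F_{k+1}'$. Hence $(\sqrt\omega\,F_{k+1})'=0$ between the jumps. By continuity and $F_{k+1}(R)=0$, we get $F_{k+1}=0$. So all $F_k$ vanish, and the Vandermonde determinant gives $h_jv_j^2=0$ for each $j$.
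\end{proof}

\begin{theorem}\label{thm:transversal}
\begin{enumerate}
\item In a fixed sector, every finite collection of different nodes $T_{i,m}$ and eigenvalues $\lambda_m$ defines a submersion at every $q\in L^p_d$. In particular, a nonempty $\Adm(\D)$ is a $C^1$ submanifold of codimension $|\D|$.
\item A finite collection of different nodes from arbitrary sectors defines a submersion at every $q$ at which these nodes have pairwise distinct radii. Such $q$ form an open dense set.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:gradients}, a linear relation between the gradients has the form $\sum_jh_jv_j^2=0$, where $j$ runs over the observed eigenfunctions. Here $h_j$ is a step function whose jump at an observed node of $v_j$ is a nonzero multiple of the coefficient of that node. In case (i), Lemma~\ref{lem:independent} shows that the coefficients of the nodes vanish, and then so do those of the eigenvalues.

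In case (ii), write $v_j''=(q+V_j)v_j$, where $V_j$ is continuous on $(0,R]$. Differentiating the relation twice between the jumps gives
\[
 \sum_jh_j(v_j')^2=-\sum_jh_jV_jv_j^2 .
\]
The right side is continuous. At an observed radius only one $h_j$ can jump, and $v_j'\ne0$ there. So no $h_j$ jumps, and all coefficients vanish.

Two nodes of one eigenfunction never coincide. For nodes of different eigenfunctions $v_j,v_k$, the gradients near $0$ are nonzero multiples of $v_j^2$ and $v_k^2$. These are not proportional, because $V_j-V_k$ vanishes at no more than one point. The difference of the two nodes therefore has nowhere vanishing derivative, and its zero set is closed with empty interior.
\end{proof}

Thus the transversality hypothesis in \cite[Section~5]{DLX} always holds within a sector, and holds generically across sectors.

\section{Reduction of feasibility to the order of the nodes}\label{sec:order}

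\subsection{Correction of approximate solutions}

\begin{lemma}\label{lem:ift}
Let $\Psi_n,\Psi:K\times\R^k\to\R^M$ be continuous together with their derivatives in the second variable. Suppose $\Psi_n\to\Psi$ locally uniformly, together with these derivatives. If $\Psi(x,0)=0$ and $D_h\Psi(x,0)$ is onto for all $x$, then for large $n$ there is a continuous $h_n:K\to\R^k$ with $\Psi_n(x,h_n(x))=0$.
\end{lemma}

\begin{proof}
Let $L(x)$ be the minimum-norm right inverse of $D_h\Psi(x,0)$, which is continuous in $x$. For large $n$, the map $y\mapsto y-\Psi_n(x,L(x)y)$ is a contraction of a fixed small ball, uniformly in $x$. Its fixed point is continuous in $x$.
\end{proof}

Fix a datum $\D$, a finite set $\mathcal M$ of modes containing those of $\D$, and $a>0$ smaller than all radii of $\D$. For phases $\theta_m$ on $[a,R]$, consider the equations
\begin{equation}\label{eq:fit}
 \theta_m(\tau)=i\pi\quad((i,m,\tau)\in\D),\qquad\theta_m(R)=m\pi\quad(m\in\mathcal M).
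\end{equation}

\begin{lemma}\label{lem:correct}
Let positive $A,C\in C^1[a,R]$, $B\in L^1(a,R)$, distinct numbers $\lambda_m$, and initial phases at $a$ depend continuously on $x\in K$ and satisfy \eqref{eq:fit}. Let $(A_n,B_n,C_n)\in L^1(a,R)^3$ and new initial phases depend continuously on $x$. Suppose that, whenever $x_n\to x$, the new coefficients at $x_n$ converge weakly in $L^1$ to the old ones at $x$, and the initial phases converge likewise.

Then for large $n$ there is $h_n\in C_c^\infty(a,R)$, continuous in $x$, such that \eqref{eq:fit} holds for $(A_n,B_n+h_n,C_n)$, the new initial phases, and the same $\lambda_m$.
\end{lemma}

\begin{proof}
Let $\Psi(x,h)$ and $\Psi_n(x,h)$ be the vectors of residuals of \eqref{eq:fit} when $h$ is added to $B$ and to $B_n$. The derivative of $\theta_m(\tau)$ in the direction $h$ is $\varrho_m(\tau)^{-2}\int_a^\tau hv_m^2\dd r$. By Lemma~\ref{lem:independent}, $D_h\Psi(x,0)$ is onto on $C_c^\infty(a,R)$. By compactness, it is onto on one finite-dimensional subspace for all $x$.

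A weakly convergent sequence in $L^1$ is bounded and uniformly integrable. Hence Gronwall's inequality and the Arzel\`a--Ascoli theorem show that the solutions $(v,z)$ converge uniformly. So $\Psi_n\to\Psi$ with derivatives, locally uniformly on this subspace, and Lemma~\ref{lem:ift} applies.
\end{proof}

\subsection{From regular models to radial potentials}
We say that a regular model \emph{follows} $\D$ if its nodes with the labels of $\D$ are ordered as the radii of $\D$ are, ties included.

\begin{proposition}\label{prop:realize}
Let a family of regular models on a fixed interval depend continuously on $x\in K$ in $C^\infty$, have eigenvalues $\lambda_m^x$, and follow $\D$. Then there are $c>0$ and a continuous map $x\mapsto q_x\in L^\infty(0,R)$ with $q_x\in\Adm(\D)$ and $\lambda_m(q_x)=c\lambda_m^x$ for $m\in\mathcal M$.
\end{proposition}

\begin{proof}
Choose increasing diffeomorphisms $\phi_x$ from $[a,R]$ onto the model interval that send the radii of $\D$ to the corresponding nodes. They can be taken continuous in $x$: let $\phi_x'$ be a small constant plus multiples of fixed bump functions, one for each gap between the radii. The change of variable replaces $(A,B,C)$ by $\phi_x'\cdot(A,B,C)\circ\phi_x$, after which \eqref{eq:fit} holds with initial phases $0$. Replacing $(C,\lambda)$ by $(C/c,c\lambda)$ with $c$ small, we may assume $AC>1$.

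Put
\[
 g=\sqrt{1-(AC)^{-2}},\qquad C_n=C(1+g\cos nr),\qquad A_n=1/C_n,\qquad\psi_n=\sqrt{C_n}.
\]
For a constant $g\in(0,1)$, the mean of $(1+g\cos t)^{-1}$ is $(1-g^2)^{-1/2}$. Therefore $C_n\rightharpoonup C$ and $A_n\rightharpoonup A$. If $v$ solves \eqref{eq:system} with coefficients $(A_n,B+h,C_n)$, then $u=\psi_nv$ has the same zeros and solves
\[
 -u''+Q_nu=\lambda u,\qquad Q_n=\frac{\psi_n''}{\psi_n}-\frac{B+h}{\psi_n^2}.
\]
Define $q=Q_n-(\nu^2-\frac14)r^{-2}$ on $[a,R]$ and $q=n^4$ on $(0,a)$.

On $(0,a)$ the Friedrichs solution is $u=\sqrt r\,I_\nu(r\sqrt{n^4-\lambda})$, where $I_\nu$ is the modified Bessel function. It is positive, and $u'(a)/u(a)\sim n^2$. Since $\psi_n'=O(n)$,
\[
 z/v=\psi_n^2u'/u-\psi_n\psi_n'\longrightarrow+\infty\quad\text{at }r=a .
\]
So the initial phases at $a$ tend to $0$. Lemma~\ref{lem:correct} provides $h$ for which \eqref{eq:fit} holds exactly. Then $u$ is the $m$th eigenfunction of $q$ and has the prescribed nodes.
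\end{proof}

\begin{theorem}\label{thm:order}
A datum is feasible if and only if some regular model follows it. Hence feasibility depends only on the labels and the order of the radii, and not on $R,d,\ell,p$. A feasible datum is realized by a bounded potential, and \eqref{eq:opt} then has a minimizer for every $q_0$.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{prop:realize}, and a minimizer exists because $\Adm(\D)$ is weakly sequentially closed.

Conversely, let $q\in\Adm(\D)$, and take $a$ smaller than all nodes of the modes in $\D$. For $0<\epsilon<a$, the solution at $\lambda_m(q)$ vanishing at $\epsilon$ equals $v_m(r)\int_\epsilon^rv_m^{-2}$ on $[\epsilon,a]$. Since $\nu\ge0$, the integral diverges as $\epsilon\to0$. So the phase of this solution at $a$ tends to that of $v_m$. Replace $-Q$ on $[\epsilon,R]$ by a smooth function, so close in $L^1$ that this convergence persists and the replacements tend to $-Q$ in $L^1(a,R)$. Lemma~\ref{lem:correct} then gives a regular model on $[\epsilon,R]$ with exactly the prescribed nodes.
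\end{proof}

\subsection{Rotations, shears, and the case of three modes}
Fix numbers $\mu_1<\dots<\mu_N$. A \emph{state} is a vector $\theta\in\R^N$, and we write $w_j=-\cot\theta_j$. There are two kinds of \emph{moves}.
\begin{itemize}
\item The \emph{rotation} $\Rot_t$, $t\ge0$, adds $t$ to every $\theta_j$.
\item The \emph{shear} $\Sh_{\alpha,\gamma}$, $\alpha\in\R$, $\gamma\ge0$, adds $\alpha+\gamma\mu_j$ to $w_j$. It fixes the multiples of $\pi$ and preserves the intervals between them.
\end{itemize}
They are the time-one maps of \eqref{eq:phase} with $\lambda=\mu_j$, for $(A,B,C)=(t,t,0)$ and $(0,\alpha,\gamma)$ respectively. Moves commute with translations by $\pi\Z^N$. They are strictly increasing in $\theta_j$ and nondecreasing in $\mu_j$.

A \emph{run} is a finite sequence of moves that begins with $\Rot_{\pi/2}$ and a shear with $\gamma>0$, and takes $0$ to $\pi(m_1,\dots,m_N)$. It \emph{displays} a pattern if, for each label $(i,m_j)$ of the pattern, $\theta_j$ passes $i\pi$ in the interior of a rotation, and these passages occur in the listed order. A family of sequences of moves is \emph{continuous} if the types of the moves are fixed and their parameters are continuous.

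\begin{lemma}\label{lem:run}
Let $\mu(x)$ be continuous on $K$, and let a continuous family of runs display $\Pat$. For every datum $\D$ with pattern $\Pat$ and every $\eta>0$, there are $c>0$ and a continuous map $x\mapsto q_x\in\Adm(\D)$ with $|c^{-1}\lambda_{m_j}(q_x)-\mu_j(x)|<\eta$ for all $j$ and $x$.
\end{lemma}

\begin{proof}
A run defines step coefficients $A\ge0$, $B$, $C\ge0$. Because of its first two moves, its final phase is strictly increasing in $\lambda$. Mollify the coefficients and add a small constant to $A$ and $C$. This gives regular models whose coefficients converge in $L^1$ to those of the run, uniformly in $x$.

The phases converge uniformly, so the $m_j$th eigenvalue tends to $\mu_j(x)$. The listed passages are transversal, so the listed nodes tend to them. Hence the models eventually follow $\D$, and Proposition~\ref{prop:realize} applies.
\end{proof}

\begin{theorem}\label{thm:three}
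Let at most three pairwise disjoint sets $Z_m\subset(0,R)$ with $|Z_m|=m-1$ be given. They are the nodal sets of the corresponding eigenfunctions of one potential if and only if they satisfy \eqref{eq:sturm}.
\end{theorem}

\begin{proof}
Only sufficiency needs proof. By adding sets with a point in every gap, we may assume that there are three modes $m_1<m_2<m_3$. Reading the nodes from left to right gives a word in the letters $1,2,3$, to which we prefix $3\,2\,1$ for the endpoint $0$. By \eqref{eq:sturm}, every larger letter occurs between two consecutive occurrences of a letter, and also after its last occurrence.

Take $\mu_j=j$. Apply $\Rot_{\pi/2}$ and $\Sh_{0,1}$, and rotate until $\theta_3=\pi$. This produces the first node, whose letter is $3$. We maintain the following property. After each node, the phases modulo $\pi$ satisfy $0=\theta_j<\theta_k<\theta_l<\pi$, where $j,k,l$ are the letters from the most recent to the least recent.

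A rotation by $t\in(0,\pi-\theta_l)$ produces no node and gives $w_j<w_k<w_l$. As $t$ varies, the ratio $\varkappa=(w_k-w_j)/(w_l-w_k)$ takes every positive value. We now bring the next letter to the front by a shear, without changing the order of the other two.
\begin{itemize}
\item If the next letter is $l$, no shear is needed.
\item If it is $k$, then $k>l$. Take $\varkappa$ large and shear until $w_k$ has just passed $w_l$.
\item If it is $j$, then $j=3$. For $(k,l)=(1,2)$ any long shear works. For $(k,l)=(2,1)$ take $\varkappa<1$; then $w_3$ passes both $w_2$ and $w_1$ before $w_2$ reaches $w_1$.
\end{itemize}
A further rotation produces the next node and restores the property.

After the last node, $(j,k,l)=(3,2,1)$. Take $\varkappa=1$, shear until the three $w$'s coincide, and rotate to the next multiple of $\pi$. Merging consecutive rotations, we have a run that displays the word. Apply Lemma~\ref{lem:run}.
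\end{proof}

\section{Spectral gaps encoded by the order of the nodes}\label{sec:gaps}

In this section $m_1<\dots<m_N$ are modes. For a potential $q$ we write $\mu_j=\lambda_{m_j}(q)$, and $v_j,\theta_j$ for the corresponding eigenfunction and phase.

\subsection{Scripts and their patterns}
A \emph{condition} is an inequality $\theta_j+e\pi<\theta_k$ with $j\ne k$ and $e\in\Z$. A \emph{snapshot} is a nonempty finite set of conditions, and a \emph{script} is a finite list of snapshots.

A potential \emph{performs} a script if, after each $\theta_j$ is shifted by a constant multiple of $\pi$, the successive snapshots hold at some radii $r_1<r_2<\cdots$ in $(0,R)$. For given numbers $\mu_j$, an \emph{execution of size $n$} is a list of states in $[-(n-1)\pi,(n-1)\pi]^N$ that satisfy the successive snapshots, each state being obtained from the previous one by moves.

We shall turn scripts into patterns. The next lemma allows one execution to follow another.

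\begin{lemma}\label{lem:steer}
Let $n\ge2$ and $\kappa_j=(2j-1)n\pi$. For all $\mu_1<\dots<\mu_N$ and $\theta\in[-(n-1)\pi,(n-1)\pi]^N$, there are sequences of moves taking $0$ to $\theta+\kappa$ and $\theta$ to $\kappa$. The first begins with $\Rot_{\pi/2}$ and a shear with $\gamma>0$. Both can be chosen continuously on any compact set of pairs $(\mu,\theta)$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ and $t\in\R^N$ put
\[
 \Theta(\lambda)=\frac\pi2+2n\sum_{k=1}^N\arg(\mu_k+\epsilon t_k-\lambda+\mathrm i\epsilon),\qquad\arg\in(0,\pi).
\]
As $\epsilon\to0$,
\[
 \Theta(\mu_j)\longrightarrow\frac\pi2+2n\pi(j-1)+2n\arg(t_j+\mathrm i),
\]
locally uniformly and together with the derivatives in $t$. The limit is a diffeomorphism in $t_j$ onto an open interval containing $\theta_j+\kappa_j$. By Lemma~\ref{lem:ift}, for small $\epsilon$ we can choose $t$ continuously so that $\Theta(\mu_j)=\theta_j+\kappa_j$ for all $j$.

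The function $f=-\cot\Theta$ equals $\operatorname{Im}P/\operatorname{Re}P$, where $P(\lambda)=\prod_k(\mu_k+\epsilon t_k-\lambda+\mathrm i\epsilon)^{2n}$. Since $\Theta$ increases from $\pi/2$ to $\pi/2+2nN\pi$, we have
\[
 f(\lambda)=\sum_{l=1}^{2nN}\frac{c_l}{\zeta_l-\lambda},\qquad c_l>0,
\]
with distinct real $\zeta_l$. For such a function, $-1/f=\alpha+\gamma\lambda+\tilde f$, where $\gamma>0$ and $\tilde f$ has the same form with one pole fewer. So $f$ arises from $w=0$ by $2nN$ steps $w\mapsto-1/(w+\alpha+\gamma\lambda)$, whose coefficients are continuous in $f$.

Each step is a shear followed by $\Rot_{\pi/2}$. Preceded by $\Rot_{\pi/2}$, these moves take $0$ to a phase that is continuous in $\lambda$, has cotangent $-f$, and tends to $\pi/2$ as $\lambda\to-\infty$. This phase is $\Theta$, which proves the first assertion.

Every move $\mathsf M$ satisfies $\mathsf M(-\mathsf M\theta)=-\theta$. So if a sequence takes $0$ to $\kappa-\theta$, the reversed sequence takes $\theta-\kappa$ to $0$, and hence $\theta$ to $\kappa$.
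\end{proof}

\begin{proposition}\label{prop:script}
Let finitely many scripts and an integer $n\ge2$ be given, with $|e|\le n$ in all conditions. In time polynomial in $n$, $N$, and the number of conditions, one can construct modes $m_1<\dots<m_N$ and a pattern $\Pat$, consisting of one block for each script, with the following properties.
\begin{enumerate}
\item If $\D$ has pattern $\Pat$, every $q\in\Adm(\D)$ performs every script.
\item If every script has a continuous family of executions of size $n$ for $\mu(x)$, then a continuous family of runs displays $\Pat$. If only some scripts do, the same holds for the pattern formed by their blocks.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep an offset $o\in\Z^N$, initially $0$, and treat the scripts in turn. At the start of a script add $\kappa/\pi$ to $o$. Go through its snapshots in order, taking in each snapshot first the conditions with $k>j$ and then those with $k<j$. For the condition $\theta_j+e\pi<\theta_k$, append the two labels
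\begin{equation}\label{eq:labels}
 (o_k+2n+e,\ m_k),\qquad(o_j+2n,\ m_j)
\end{equation}
in this order, and then add $4n$ to every entry of $o$. At the end of the script add $\kappa/\pi$ again. The final value of $o_j$ defines $m_j$. The labels are distinct, and $1\le i<m$ for each of them.

(i) At the first of the two radii in \eqref{eq:labels} we have $\theta_k=(o_k+2n+e)\pi$ and $\theta_j<(o_j+2n)\pi$. So the condition holds there for $\theta-\pi o$. Within one script $o$ changes only by multiples of $(1,\dots,1)$, which do not affect conditions. By \eqref{eq:persist}, a condition with $k>j$ stays true at larger radii, and one with $k<j$ is true at smaller radii. Hence the whole snapshot holds at a radius between the two groups.

(ii) By Lemma~\ref{lem:steer}, move from $\pi o$ to $\pi o+\kappa+\theta$, where $\theta$ is the first state of the execution. Follow the execution, and at each snapshot insert one rotation $\Rot_{4n\pi}$ for each of its conditions. During this rotation, the two passages \eqref{eq:labels} occur after angles $(2n+e)\pi-\theta_k$ and $2n\pi-\theta_j$, where $\theta$ is the current state of the execution. Both angles lie in $(0,4n\pi)$, and the first is smaller exactly when the condition holds. After the last snapshot use Lemma~\ref{lem:steer} again. For a script without an execution, do the same with the constant state $0$.
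\end{proof}

\subsection{Guards and the failure of the converse of Sturm's theorem}
For indices $s_1<s_2<f_1<f_2$, the \emph{guard} $(s_1,s_2;f_1,f_2)$ is the set of four conditions
\[
 \theta_{f_1}<\theta_{s_1}<\theta_{f_2}<\theta_{s_2}<\theta_{f_1}+\pi .
\]
Its \emph{standard state} has these four phases equal to $\frac\pi5,\frac{2\pi}5,\frac{3\pi}5,\frac{4\pi}5$, and all others equal to $\frac\pi2$. A guard says that two fast phases have not caught up with two slow ones. This yields an estimate that does not involve the potential.

\begin{lemma}\label{lem:guard}
Suppose the shifted phases of $q$ satisfy a guard at both ends of $I=[r_0,r_1]\subset(0,R)$. Let $\mu_{s_2}+\Delta\le\lambda\le\mu_{f_1}-\Delta$ with $\Delta>0$.
\begin{enumerate}
\item If $\theta_k<\theta_j$ at $r_0$ and $\theta_j+L\pi<\theta_k$ at $r_1$, then
\[
 L<\frac7{4\Delta}\big(|\mu_j-\lambda|+|\mu_k-\lambda|\big).
\]
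\item Let $u,\tilde u$ solve \eqref{eq:radial} with parameters $\lambda,\tilde\lambda$ and have the same Cauchy data at a point of an interval $J\subset I$. Then
\[
 \|u-\tilde u\|_{L^2(J)}\le\frac{6|\lambda-\tilde\lambda|}\Delta\|\tilde u\|_{L^2(J)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi,\psi$ solve \eqref{eq:radial} at $\lambda$, with $\phi\psi'-\phi'\psi=1$. Write
\[
 (v_j,v_j')=\rho_j\sin\vartheta_j\,(\phi,\phi')+\rho_j\cos\vartheta_j\,(\psi,\psi'),\qquad\rho_j>0 .
\]
Variation of constants gives
\begin{equation}\label{eq:frame}
 \vartheta_j'=(\mu_j-\lambda)(\phi\sin\vartheta_j+\psi\cos\vartheta_j)^2 .
\end{equation}
At each radius, all $\vartheta_j$ are obtained from the $\theta_j$ by one increasing homeomorphism of $\R$ that commutes with translation by $\pi$. So the $\vartheta_j$ satisfy the same conditions as the $\theta_j$.

By \eqref{eq:frame}, $\vartheta_{f_1},\vartheta_{f_2}$ are nondecreasing and $\vartheta_{s_1},\vartheta_{s_2}$ are nonincreasing. Choose constants $\xi_1,\xi_3$ separating $\vartheta_{f_1}$ from $\vartheta_{s_1}$ and $\vartheta_{f_2}$ from $\vartheta_{s_2}$ at $r_1$. Choose $\xi_2,\xi_4$ in the other two gaps at $r_0$. Then throughout $I$,
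\[
 \xi_4-\pi<\vartheta_{f_1}<\xi_1<\vartheta_{s_1}<\xi_2<\vartheta_{f_2}<\xi_3<\vartheta_{s_2}<\xi_4 .
\]
The group $SL_2(\R)$ acts transitively on positively oriented triples of lines. We may therefore choose $\phi,\psi$ so that $(\xi_1,\xi_2,\xi_3)=(0,\frac\pi4,\frac\pi2)$.

If $\xi_4\ge\frac{3\pi}4$, consider the pair $\vartheta_{f_1},\vartheta_{f_2}$; otherwise consider $\vartheta_{s_1},\vartheta_{s_2}$. In either case each of the two angles is monotone and stays in an interval of length $\frac\pi4$, and their difference stays in $(\frac\pi4,\frac{3\pi}4)$. The sum of the two squares in \eqref{eq:frame} is then at least $(1-2^{-1/2})(\phi^2+\psi^2)$. Integrating, we obtain
\begin{equation}\label{eq:S}
 S:=\int_I(\phi^2+\psi^2)\dd r\le\frac{\pi/2}{(1-2^{-1/2})\Delta}<\frac{7\pi}{4\Delta}<\frac6\Delta .
\end{equation}

By \eqref{eq:frame}, each $\vartheta_j$ changes on $I$ by at most $|\mu_j-\lambda|S$. This proves (i). In (ii), $u-\tilde u$ is $\lambda-\tilde\lambda$ times a Volterra integral of $\tilde u$, with kernel $\pm(\phi(r)\psi(r')-\psi(r)\phi(r'))$. The Hilbert--Schmidt norm of this kernel is at most $S$.
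\end{proof}

\begin{theorem}\label{thm:seven}
There are pairwise disjoint sets $Z_m\subset(0,R)$, $1\le m\le1320$, with $|Z_m|=m-1$, that satisfy \eqref{eq:sturm} and have the following property. No potential has the seven sets $Z_{760+80j}$, $1\le j\le7$, as the nodal sets of the corresponding eigenfunctions.
\end{theorem}

\begin{proof}
Take $N=7$ and two scripts of two snapshots each. In both scripts the first snapshot contains $\theta_6<\theta_2$ and the second contains $\theta_2+7\pi<\theta_6$. In addition, both snapshots of the first script contain the guard $(1,2;4,5)$, and both snapshots of the second contain the guard $(3,4;6,7)$. Proposition~\ref{prop:script} with $n=10$ gives a pattern $\Pat$ with $m_j=760+80j$.

Suppose that $q$ performs both scripts. Apply Lemma~\ref{lem:guard}(i) with $\lambda=\frac12(\mu_2+\mu_4)$ and with $\lambda=\frac12(\mu_4+\mu_6)$. We get
\[
 \mu_4-\mu_2<\tfrac12(\mu_6-\mu_2),\qquad\mu_6-\mu_4<\tfrac12(\mu_6-\mu_2).
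\]
Their sum is a contradiction. So no datum with pattern $\Pat$ is feasible.

It remains to extend $\Pat$ to interlacing sets. Each script is satisfied by two states: the standard state of its guard, and that state with $8\pi$ added to the entries $j\ge6$ (first script) or $j\ge3$ (second script). Follow the proof of Proposition~\ref{prop:script}(ii) with these states, but replace all moves other than the inserted rotations by straight segments between the successive states. We obtain a piecewise linear path $\theta:[0,R]\to\R^7$ from $0$ to $\pi(m_j)$ that makes the passages of $\Pat$ in order. Its slopes are nonnegative and nondecreasing in $j$.

For small $\epsilon>0$, put $\Theta_{m_j}(r)=(1-\epsilon)\theta_j(r)+\epsilon m_j\pi r/R$. These functions make the same passages in the same order. Put $\Theta_0=0$ and define the other $\Theta_m$ by linear interpolation in $m$. For $m\ge1$ the slopes of $\Theta_m$ are positive and strictly increasing in $m$, and $\Theta_m(R)=m\pi$. So the sets $Z_m=\{r\in(0,R):\Theta_m(r)\in\pi\Z\}$ satisfy \eqref{eq:sturm}. A small perturbation makes them disjoint and preserves both \eqref{eq:sturm} and $\Pat$.
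\end{proof}

\subsection{Comparison of two gap ratios}
A \emph{triple} is $\bt=(a,b,c)$ with the index $b$ strictly between $a$ and $c$, in either order. Its \emph{ratio} is
\[
 \beta(\bt)=\frac{\mu_b-\mu_a}{\mu_c-\mu_a}\in(0,1).
\]
Reversing a triple replaces $\beta$ by $1-\beta$. For $j<k$, we say that the pair $jk$ (or $kj$) \emph{has met} if $\theta_j<\theta_k$, and \emph{has not met} if $\theta_k<\theta_j$.

Let $\bt=(a,b,c)$ and $\bt'=(a',b',c')$ be disjoint triples. Fix a guard whose indices $s_1,s_2$ are below all six indices and whose indices $f_1,f_2$ are above them. The \emph{comparison script} concerns the seven pairs $ab$, $ac$, $bc$, $a'b'$, $a'c'$, $b'c'$, $bb'$. Its five snapshots are:
\begin{enumerate}
\item[1.] the guard holds, and none of the pairs has met;
\item[2.] $ab$ has met, and the other six have not;
\item[3.] $a'c'$ has met, and $ac$ has not;
\item[4.] $b'c'$ has not met, and the other six have;
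\item[5.] the guard holds, and all seven pairs have met.
\end{enumerate}

\begin{lemma}\label{lem:compare}
Write $\beta=\beta(\bt)$ and $\beta'=\beta(\bt')$.
\begin{enumerate}
\item If $q$ performs the comparison script, then $\beta\le\beta'+100\,\delta/\Delta$. Here $\delta$ is the diameter of the set of the six eigenvalues, and $\Delta$ is its distance from the eigenvalues of the guard.
\item If $\beta\le\beta'$, the script has an execution of size $4$. It can be chosen continuously on any compact set of such $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\epsilon=\delta/\Delta$; we may assume $\epsilon\le1/100$. By \eqref{eq:persist}, each of the seven pairs has a unique radius $y_{jk}$ between the first and last snapshots at which the shifted phases agree. There the Cauchy data of $v_j$ and $v_k$ are proportional. All seven radii lie in $J=[y_{ab},y_{b'c'}]$, and $y_{a'c'}<y_{ac}$.

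Normalize $\|v_b\|_{L^2(J)}=1$. Scale $v_a$ to have the Cauchy data of $v_b$ at $y_{ab}$, and $v_c$ to have those of $v_a$ at $y_{ac}$. In the same way match $v_{b'}$ to $v_b$, $v_{a'}$ to $v_{b'}$, and $v_{c'}$ to $v_{a'}$. At most three applications of Lemma~\ref{lem:guard}(ii) give $\|v_j-v_b\|_{L^2(J)}\le(1+6\epsilon)^3-1$ for each of the six indices. So on every subinterval of $J$,
\begin{equation}\label{eq:close}
 \Big|\int v_jv_k-\int v_b^2\Big|\le(1+6\epsilon)^6-1\le42\epsilon .
\end{equation}

The Wronskian $W_{jk}=v_jv_k'-v_j'v_k$ satisfies $W_{jk}'=(\mu_j-\mu_k)v_jv_k$ and vanishes at $y_{jk}$. At $y_{ac}$ we have $W_{ab}=W_{cb}$. After division by $\mu_c-\mu_a$, this reads
\[
 \beta\int_{y_{ab}}^{y_{ac}}v_av_b+(1-\beta)\int_{y_{bc}}^{y_{ac}}v_cv_b=0 .
\]
Put $t_{jk}=\int_{y_{ab}}^{y_{jk}}v_b^2\in[0,1]$. By \eqref{eq:close},
\[
 |t_{ac}-\beta t_{ab}-(1-\beta)t_{bc}|\le42\epsilon,
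\]
and the same holds for the primed triple. Since $t_{ab}=0$ and $t_{b'c'}=1$,
\[
 1-\beta'-42\epsilon\le t_{a'c'}\le t_{ac}\le1-\beta+42\epsilon .
\]

(ii) A common positive factor of the $\mu_j$ can be absorbed in the shears, so assume $|\mu_j|\le1/20$. Start all phases other than the six in the standard state of the guard. Let the six phases lie in $(0,\pi)$ and move under shears $\Sh_{0,\gamma}$ along lines $w_j(t)$ of slope $\mu_j$, for $-1\le t\le1$. For small $\eta>0$, fix these lines by $w_b(0)=0$ and by the crossing times
\[
 ab:\ -\eta,\qquad a'b':\ \eta,\qquad bb':\ \tfrac12,\qquad bc:\ 1+\frac{3\eta}{1-\beta},\qquad b'c':\ 1+\eta .
\]
Then $ac$ crosses at $1-\beta+(3-\beta)\eta$, and $a'c'$ crosses at $1-\beta'+\eta$. So the states at $t=-1$, $0$, and $1-\beta+2\eta$ satisfy the first three snapshots. At $t=1$ all pairs except $bc$ and $b'c'$ have met. Moves preserve the property of having met.

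Let $\theta_*$ be the value of $\theta_{b'}$ at $t=1$. Apply $\Rot_{\pi-\theta_*}$, $\Sh_{0,1}$, and $\Rot_{\theta_*}$ in this order. During the shear $\theta_{b'}=\pi$, so the pair $b'c'$ does not meet. In the limiting case $\eta=0$, we have $\theta_b=\theta_c\notin\pi\Z$ at the start of this shear, so $bc$ has met at its end. By continuity this remains true for small $\eta$, which gives the fourth snapshot. A last shear $\Sh_{0,1}$ makes $b'c'$ meet, for the same reason.

Apart from the common rotation by $\pi$, each phase of the guard has moved by at most $4/20<\pi/10$. So the guard still holds. All states lie in $(0,3\pi)^N$, and one value of $\eta$ serves for a compact set of $\mu$.
\end{proof}

A \emph{ratio system} $\Sigma$ is a finite set of inequalities $\beta(\bt)\le\beta(\bt')$ in unknowns $\mu_1<\dots<\mu_N$, where $N\ge3$. Let $\delta(\bt,\bt')$ be the diameter of the set of $\mu_j$ with $j$ in $\bt$ or $\bt'$.

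\begin{proposition}\label{prop:ratio}
Given $\Sigma$ and $0<\epsilon\le1$, one can construct modes $m_1<\dots<m_N$ and a pattern $\Pat$, in time polynomial in $N$, $|\Sigma|$, and $1/\epsilon$, such that the following holds for every datum $\D$ with pattern $\Pat$.
\begin{enumerate}
\item For $q\in\Adm(\D)$, the numbers $\mu_j=\lambda_{m_j}(q)$ satisfy each inequality of $\Sigma$ in the form
\begin{equation}\label{eq:sound}
 \beta(\bt)\le\beta(\bt')+\epsilon\,\frac{\delta(\bt,\bt')}{\mu_N-\mu_1}.
\end{equation}
\item If $\mu(x)$, $x\in K$, is a continuous family of solutions of $\Sigma$ and $\eta>0$, there is a continuous map $x\mapsto q_x\in\Adm(\D)$ such that all ratios of $q_x$ are within $\eta$ of those of $\mu(x)$.
\item The inequalities of $\Sigma$ correspond to disjoint groups of nodes of $\D$. If deleting an inequality makes $\Sigma$ solvable, then deleting its group makes $\D$ feasible.
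\end{enumerate}
\end{proposition}

\begin{proof}
If $\bt$ and $\bt'$ overlap, insert a new triple $\bt''$ immediately above their smallest index, and require $\beta(\bt)\le\beta(\bt'')\le\beta(\bt')$. Solutions extend continuously, and the error in \eqref{eq:sound} at most doubles. After halving $\epsilon$, we may thus assume that compared triples are disjoint.

Add six indices, so that $j$ runs from $-2$ to $N+3$, and put $L=\lceil400/\epsilon\rceil$. For each inequality take its comparison script, with the guard $(-2,-1;N+2,N+3)$. Take one more script, with two snapshots. Both contain the guard $(0,1;N,N+1)$, and they also contain, respectively,
\[
 \theta_{N+2}<\theta_1,\quad\theta_N<\theta_{-1}\qquad\text{and}\qquad\theta_1+L\pi<\theta_{N+2},\quad\theta_{-1}+L\pi<\theta_N .
\]
Apply Proposition~\ref{prop:script} with $n=2L+4$, renumbering the indices from $1$.

(i) Apply Lemma~\ref{lem:guard}(i) to the extra script, with $\lambda=\frac12(\mu_1+\mu_N)$. It shows that $\mu_{N+2}-\mu_N$ and $\mu_1-\mu_{-1}$ both exceed
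\[
 \Big(\frac{2L}7-1\Big)(\mu_N-\mu_1)\ge\frac{100}\epsilon(\mu_N-\mu_1).
\]
Now Lemma~\ref{lem:compare}(i) gives \eqref{eq:sound}.

(ii) and (iii). Ratios are unchanged by scaling. So we may take $\mu_0<\mu_1<\dots<\mu_{N+1}$ uniformly as small as we wish, and $(\mu_{-2},\mu_{-1},\mu_{N+2},\mu_{N+3})=(-3,-2,2,3)$. Lemma~\ref{lem:compare}(ii) provides executions of the comparison scripts.

For the extra script, start from the standard state of its guard, and repeat $2L+2$ times the step consisting of $\Sh_{0,1}$ followed by $\Rot_{\pi/2}$. For $\mu_j\ge2$ this step maps $[\frac\pi4,\pi)$ into $\pi+[\frac\pi4,\pi)$. For $\mu_j\le-2$ it maps $(0,\frac{3\pi}4]$ into itself. Each of $\theta_0,\dots,\theta_{N+1}$ gains in total nearly $(L+1)\pi$. Hence the second snapshot holds, and the execution has size $n$. The assertions now follow from Proposition~\ref{prop:script}(ii) and Lemma~\ref{lem:run}.
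\end{proof}

\section{Universality and complexity}\label{sec:universal}

\subsection{Arithmetic with gap ratios}
An \emph{arithmetic system} is a finite set of constraints of the forms
\[
 x\le y,\qquad x=\tfrac12,\qquad xy=z,\qquad x+y=z,
\]
on variables in $(0,1)$. A system of either kind holds \emph{with error $\epsilon$} if each of its constraints is violated by at most $\epsilon$.

\begin{lemma}\label{lem:arithmetic}
From an arithmetic system one can construct in polynomial time a ratio system $\Sigma$, with a triple $\bt_x$ for each variable $x$, having two properties. Every solution of the arithmetic system equals $(\beta(\bt_x))_x$ for a solution of $\Sigma$ that depends continuously on it. If $\Sigma$ holds with error $\epsilon$, then the numbers $\beta(\bt_x)$ satisfy the arithmetic system with error $6\epsilon$.
\end{lemma}

\begin{proof}
Give each variable its own block of three consecutive unknowns. The two orientations of the block have ratios $x$ and $1-x$. This expresses $x\le y$, and also $x=\frac12$ in the form $x=1-x$.

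For four consecutive indices $j_0<j_1<j_2<j_3$ we have
\[
 \beta(j_0,j_1,j_2)\,\beta(j_0,j_2,j_3)=\beta(j_0,j_1,j_3),
\]
and the two factors can take arbitrary values in $(0,1)$. Use a new block of four for each product, and equate its three ratios with the given quantities. This expresses a product relation among variables and their complements, with error $3\epsilon$.

For $x+y=z$, introduce a variable $u$ and require $(1-x)u=y$ and $(1-x)(1-u)=1-z$. Adding these gives $x+y=z$ with error $6\epsilon$. Conversely, an exact solution has $u=y/(1-x)\in(0,1)$. Placing the blocks in disjoint intervals of length one gives the continuous lift.
\end{proof}

\subsection{The universality theorem}

\begin{theorem}\label{thm:universal}
Let $K\subset(0,1)^s$ be nonempty and compact, and let $\epsilon>0$. There are a pattern $\Pat$ and $s$ ratios of the form \eqref{eq:ratio}, forming a map $\boldsymbol\beta:L^p_d\to(0,1)^s$, such that the following holds for all $R,d,\ell,p$ and every datum $\D$ with pattern $\Pat$.
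\begin{enumerate}
\item $\dist(\boldsymbol\beta(q),K)<\epsilon$ for every $q\in\Adm(\D)$.
\item There is a continuous map $K\ni x\mapsto q_x\in\Adm(\D)$ with $|\boldsymbol\beta(q_x)-x|<\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Weierstrass theorem, there is an integer polynomial $P$ with $P>0$ on $K$, and $P\le-1$ at the points of $[0,1]^s$ whose distance from $K$ is at least $\epsilon$. Write $P=P_+-P_-$, where $P_\pm$ are nonzero and have nonnegative integer coefficients. Choose $M$ with $2^M>P_\pm(1,\dots,1)$.

The numbers $2^{-M}P_\pm(x)$ can be computed from $x_1,\dots,x_s$ and $\frac12$ by products and sums, with all intermediate values in $(0,1)$. Record this computation as an arithmetic system. Add a variable $y$ and the constraint $2^{-M}P_-+y=2^{-M}P_+$.

Each $x\in K$ extends continuously to a solution. A solution with error $\epsilon'$ satisfies $2^{-M}P(x)>-C\epsilon'$, where $C$ depends only on the system. For small $\epsilon'$ this forces $\dist(x,K)<\epsilon$. Now apply Lemma~\ref{lem:arithmetic} and Proposition~\ref{prop:ratio} with accuracy at most $\epsilon'/6$, and put $\boldsymbol\beta=(\beta(\bt_{x_1}),\dots,\beta(\bt_{x_s}))$.
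\end{proof}

\begin{corollary}\label{cor:topology}
\begin{enumerate}
\item For every finite simplicial complex $K$ there are a datum $\D$ and continuous maps $K\to\Adm(\D)\to K$ whose composition is homotopic to the identity. In particular, the homology of $K$ is a direct summand of that of $\Adm(\D)$.
\item For every $k\ge2$ there is a datum such that, for every $q_0\in L^p_d$, problem \eqref{eq:opt} has local minimizers in at least $k$ different components of $\Adm(\D)$. For some $q_0$ it has more than one global minimizer.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Embed $K$ in some $(0,1)^s$ as a polyhedron. Choose $\epsilon$ so that its $\epsilon$-neighborhood admits a retraction $\rho$ onto $K$. Take the maps $x\mapsto q_x$ and $\rho\circ\boldsymbol\beta$. The homotopy is $\rho((1-t)x+t\boldsymbol\beta(q_x))$.

(ii) Let $K$ consist of $k$ points more than $2\epsilon$ apart. Then $\boldsymbol\beta$ splits $\Adm(\D)$ into $k$ nonempty, relatively open pieces $\Adm_1,\dots,\Adm_k$. They are weakly sequentially closed, because nodes and eigenvalues are weakly sequentially continuous. So the distance from $q_0$ attains its minimum on each piece.

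The continuous function $q_0\mapsto\dist(q_0,\Adm_1)-\dist(q_0,\Adm(\D)\setminus\Adm_1)$ takes both signs. Where it vanishes there are two global minimizers.
\end{proof}

\subsection{The feasibility problem}
One might hope to repair \eqref{eq:sturm} by excluding finitely many further configurations. This is impossible.

\begin{theorem}\label{thm:local}
For every $k$ there is an infeasible datum all of whose subsets with at most $k$ nodes are feasible.
\end{theorem}

\begin{proof}
Consider the arithmetic system
\[
 x_0=\tfrac12,\qquad x_0\le x_1\le\dots\le x_{k+1},\qquad x_0x_0=x_{k+1}.
\]
It has no solution with sufficiently small error. So Lemma~\ref{lem:arithmetic} and Proposition~\ref{prop:ratio}(i) give an infeasible datum. The system becomes solvable when any one of its $k+1$ inequalities is deleted. A set of $k$ nodes misses the group of one of them, and is therefore feasible by Proposition~\ref{prop:ratio}(iii).
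\end{proof}

The class $\exists\R$ consists of the decision problems that reduce in polynomial time to the solvability over $\R$ of systems of integer polynomial equations and inequalities. It contains NP. By Theorem~\ref{thm:order}, feasibility of a datum with distinct radii is a property of its pattern, which is a finite object.

\begin{theorem}\label{thm:hard}
Deciding whether a pattern is feasible is $\exists\R$-hard, even when its labels are written in unary.
\end{theorem}

\begin{proof}
Abrahamsen, Adamaszek, and Miltzow \cite{AAM} proved that the following problem is $\exists\R$-complete: decide whether a system of equations $\xi=1$, $\xi+\eta=\zeta$, $\xi\eta=1$ has a solution in $[\frac12,2]^s$. Take an instance with $S$ equations. We may assume $2\le s\le3S$.

Let $F$ be the sum of the squares of the residuals, and let $H\ge2$ bound its coefficients; we can take $H=O(S)$. By the bound of Jeronimo, Perrucci, and Tsigaridas \cite[Theorem~1]{JPT} in degree $4$, the minimum of $F$ on the box is either $0$ or at least
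\begin{equation}\label{eq:gap}
 \big(2^{4-s/2}\,4^s\max\{H,6s\}\big)^{-s8^s}.
\end{equation}

In the variables $x=\xi/4$, the instance becomes an arithmetic system. It uses the constants $\frac12,\frac14,\frac18,\frac1{16}$, obtained as products, and the bounds $\frac18\le x\le\frac12$. From a solution with error $\epsilon'$ we get, by projecting to the box, a point with $F\le CS\epsilon'^2$, where $C$ is absolute. Let $\Sigma$ be the ratio system of Lemma~\ref{lem:arithmetic}, with unknowns $\mu_1<\dots<\mu_N$. By \eqref{eq:gap}, we can compute $k=O(S)$ such that the instance is solvable whenever $\Sigma$ holds with error $2^{-2^k}$.

We cannot ask for this accuracy directly in Proposition~\ref{prop:ratio}. We obtain it instead from the factor $\delta(\bt,\bt')/(\mu_N-\mu_1)$ in \eqref{eq:sound}, by forcing all unknowns of $\Sigma$ into a very short part of a longer interval.

Put $J=4k+1$ and add unknowns $\mu_{N+1}<\dots<\mu_{N+J}$. Write $n_j=N+J-j$, and
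\[
 \Delta_j=\mu_{n_j}-\mu_1\quad(0\le j\le J),\qquad\rho_j=\frac{\Delta_{j+1}}{\Delta_j}=\beta(1,n_{j+1},n_j)\quad(0\le j<J).
\]
Let $\bt_{1/8}$ be the triple of the constant $\frac18$. Add to $\Sigma$ the inequalities
\[
 \rho_j\le\beta(\bt_{1/8})\quad(0\le j\le3),\qquad\rho_j\le\beta(1,n_j,n_{j-2})=\rho_{j-1}\rho_{j-2}\quad(4\le j<J).
\]
Apply Proposition~\ref{prop:ratio} to the enlarged system, with a small absolute constant $\epsilon$. This produces a pattern in polynomial time.

If the instance is solvable, so is $\Sigma$. Its solution extends, with equality in the new inequalities. So the pattern is feasible.

Conversely, suppose the pattern is feasible. For small $\epsilon$, \eqref{eq:sound} and Lemma~\ref{lem:arithmetic} give $\rho_0,\dots,\rho_3\le\frac14$. For $j\ge4$, \eqref{eq:sound} gives
\[
 \rho_j\le\rho_{j-1}\rho_{j-2}+\frac{\Delta_{j-2}}{\Delta_0}\le\rho_{j-1}\rho_{j-2}+\rho_{j-3}\rho_{j-4}.
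\]
By induction, $\rho_j\le\frac12\,2^{-2^{\lfloor j/4\rfloor}}$. Hence $\Delta_J/\Delta_0\le\rho_{4k}\le2^{-2^k}$. All unknowns of $\Sigma$ lie in an interval of length $\Delta_J$, so by \eqref{eq:sound} the system $\Sigma$ holds with error $2^{-2^k}$. Therefore the instance is solvable.
\end{proof}

\begin{remark}
The obstructions above use only the local integrability of $Q$ on $(0,R)$, and the potentials we construct are bounded. The one-sector results therefore hold, with the same proofs, for $-v''+qv=\lambda v$, $v(0)=v(R)=0$, with $q\in L^p(0,R)$ and $1<p<\infty$.
\end{remark}

\section{Conclusion and open problems}

Within one sector, the finite-data inverse nodal problem is always regular locally, and its solvability depends only on the order of the data. Globally it is universal. The feasibility problem raised in \cite{DLX} has a simple answer for three complete, disjoint nodal sets. In general it admits no criterion involving boundedly many nodes at a time, and no polynomial-time criterion unless $\mathrm P=\exists\R$. These negative statements apply all the more to data from several sectors. They also show that a local method for \eqref{eq:opt} cannot be expected to find the global minimizer.

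The following questions are not settled here:
\begin{enumerate}
\item the least number of modes for which \eqref{eq:sturm} is insufficient for disjoint sets, which lies between four and seven;
\item whether feasibility belongs to $\exists\R$, or is decidable at all;
\item whether Theorems~\ref{thm:universal} and~\ref{thm:hard}, which use selected nodes, hold for complete nodal sets, and whether the retraction in Corollary~\ref{cor:topology} can be made a homotopy equivalence;
\item a feasibility criterion for data with only one node from each eigenfunction;
\item the analogue of Theorem~\ref{thm:order} for data from several sectors.
\end{enumerate}

\end{document}
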